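\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\begin{center}
{\Large {\bf A Direct Proof that Nonflat K\"{a}hler-Ricci Solitons Do Not Have Maximal Volume Growth}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=20pt

\section*{1. Introduction}
\setcounter{section}{1} \setcounter{equation}{0}

\qquad The subject of this note is the volume growth of steady solitons of the K\"{a}hler-Ricci flow. Throughout, $(M,g,J)$ is a complete connected K\"{a}hler manifold of complex dimension $n$ and real dimension $m=2n$, and $\Ric$ and $R$ are its Riemannian Ricci and scalar curvatures. We write the Ricci flow as
\begin{equation}
\frac{\partial}{\partial t}g(t)=-2\Ric_{g(t)} ,
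\end{equation}
which differs from the usual complex normalization by a constant factor in time.

The metric $g$ is a (steady) K\"{a}hler-Ricci soliton if there is a real holomorphic vector field $X$ with
\begin{equation}
{\cal L}_Xg=2\Ric .
\end{equation}
We do not assume that $X$ is a gradient or that it has a zero. If $\psi_t$ is the flow of $-X$, then $g(t)=\psi_t^*g$ solves (1.1) for all real $t$. Such solutions occur as models of Type II singularities (Hamilton [9], Cao [2]). One says that $M$ has maximal volume growth if, for some $x_0\in M$ and $C_0>0$,
\begin{equation}
\Vol B(x_0,r)\geq C_0r^{m}\qquad \mbox{for all}\quad r>0 .
\end{equation}
We give a short proof of the following result.\vskip 3mm

{\bf \underline{Theorem}} \ \ \ A complete nonflat steady K\"{a}hler-Ricci soliton whose holomorphic bisectional curvature is bounded and nonnegative does not have maximal volume growth.\vskip 3mm

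For $n=2$ this is the theorem of Chen and Zhu [5], who conjectured it for every $n$. They show that the curvature operator is nonnegative, and then reduce to a Riemann surface by means of point picking, Hamilton's finite bumps, compactness and splitting theorems, and Shi's long time estimates. Perelman [17, 11.4] treated all ancient solutions with bounded nonnegative curvature operator, also by dimension reduction. Ni [14] settled the conjecture, in fact for all ancient solutions with bounded nonnegative bisectional curvature. He uses Perelman's reduced volume to produce a nonflat shrinking soliton as a limit, and shows that this limit cannot have maximal volume growth (for the last step see also Carrillo and Ni [4]). For gradient solitons, Deng and Zhang [7] have recently obtained Ricci flatness from a noncollapsing condition alone, through heat kernel and entropy estimates.

Thus the statement is known, and our contribution is the proof. It takes place on $M$ itself and is the same in every dimension. It uses no limit of manifolds, no splitting theorem and no entropy. Instead we estimate $\int_{B(p,r)}R$ in two ways. One integration by parts shows that this integral is $o(r^{m-1})$, whether or not $g$ is a soliton. On a nonflat soliton satisfying (1.3), this is too small: the flow would carry volume into a ball faster than the scalar curvature removes it, and Bishop's inequality would eventually fail.

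Besides Bishop--Gromov comparison and the second variation formula, we use three standard facts.

\begin{enumerate}
\item[(A)] {\it Complex Hessian comparison} (Cao and Ni [3, Corollary 1.1], Li and Wang [12]). If the bisectional curvature is nonnegative and $w=\frac12 d(p,\cdot)^2$, then the $J$-invariant part of $\nabla^2w$ is at most $g$, in the sense of currents on all of $M$.

\item[(B)] {\it Shi's derivative estimate} [18]. If a complete solution of (1.1) has bounded curvature on $M\times[-1,0]$, then $|\nabla Rm|$ is bounded at $t=0$.

\item[(C)] {\it Cao's Harnack inequality} [1], [2]. A complete K\"{a}hler solution of (1.1) with bounded nonnegative bisectional curvature on $M\times[t_0,t_1]$ satisfies $\partial_tR+R/(t-t_0)\geq0$ for $t>t_0$.
\end{enumerate}

Several ideas below have antecedents. The integration by parts is modelled on Lelong's monotonicity formula [11]. Ni [15] applied monotonicity of this kind to the Ricci form, together with Hessian comparison, to prove his gap theorem; here we extract an upper bound. The estimate of $\int\Ric(\gamma',\gamma')$ along a minimal geodesic, and its role in the change of distances, come from Hamilton [9, \S17] (see also [17, 8.3]). That fast average decay of $R$ makes a gradient K\"{a}hler-Ricci soliton trivial appears in Deng and Zhu [8]. Linear average decay of $R$ was studied by Chen and Zhu [6] and by Ni and Tam [16]. Under (1.3) even $\int_{B(p,r)}R=O(r^{m-2})$ is known, but by much deeper arguments: Ni [14] deduces it from his theorem above, and there are more general results of Liu [13] and of Jiang and Liu [10]. We use none of these estimates.

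Section 2 proves the upper bound for the integral of $R$, and Section 3 derives the theorem from it.

\section*{2. Integral of Scalar Curvature}
\setcounter{section}{2} \setcounter{equation}{0}

\qquad Neither the soliton equation nor the volume hypothesis is needed in this section.\vskip 3mm

{\bf \underline{Lemma}} \ \ \ If $(M,g)$ is a complete K\"{a}hler manifold of real dimension $m$ with bounded nonnegative holomorphic bisectional curvature, then for each $p\in M$,
$$
\lim_{r\to\infty}\ r^{1-m}\int_{B(p,r)}R\,dV=0 .
$$

{\bf \underline{Proof.}} \quad Put $\rho=d(p,\cdot)$ and $w=\rho^2/2$. We first show that
\begin{equation}
r^{2-m}\int_{B(p,r)}R\,dV\leq 2\int_{B(p,r)}\rho^{2-m}\Ric(\nabla\rho,\nabla\rho)\,dV .
\end{equation}
For $m=2$ this is an identity, so let $m>2$. Consider the $J$-invariant tensor
$$
G=Rg-2\Ric ,\qquad \operatorname{tr}G=(m-2)R .
$$
It is divergence free by the Bianchi identity. It is also nonnegative, since $\Ric\geq0$ gives $R\geq\Ric(e,e)+\Ric(Je,Je)=2\Ric(e,e)$ for every unit vector $e$. Hence we may test (A) against $\chi G$, where $\chi\geq0$ is smooth with compact support. As $\operatorname{div}(\chi G)=G(\nabla\chi,\cdot)$, the result is
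\begin{equation}
-\int_M G(\nabla w,\nabla\chi)\,dV\leq (m-2)\int_M\chi R\,dV .
\end{equation}
By approximation, (2.2) remains true for Lipschitz $\chi\geq0$ with compact support. Take
$$
\chi=\left(\max\{\rho,\varepsilon\}^{2-m}-r^{2-m}\right)_+ ,
$$
divide by $m-2$, and let $\varepsilon\to0$. Since $\rho^{2-m}$ is locally integrable and $|\nabla\rho|=1$ almost everywhere, we get
$$
\int_{B(p,r)}\rho^{2-m}\left(R-2\Ric(\nabla\rho,\nabla\rho)\right)dV
\leq\int_{B(p,r)}\left(\rho^{2-m}-r^{2-m}\right)R\,dV .
$$
Cancelling the common term gives (2.1).

Next choose $K$ with $0\leq\Ric\leq Kg$. Let $\gamma:[0,\ell]\to M$ be a minimal geodesic of unit speed, and put $\varphi(s)=\min\{s,1,\ell-s\}$. The second variation formula gives
$$
\int_0^\ell\varphi^2\Ric(\gamma',\gamma')\,ds\leq(m-1)\int_0^\ell(\varphi')^2ds\leq2(m-1).
$$
Since $\varphi=1$ outside a set of length at most $2$,
\begin{equation}
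\int_0^\ell\Ric(\gamma',\gamma')\,ds\leq 2(m-1)+2K .
\end{equation}

For $v$ in the unit sphere $S_p\subset T_pM$, let $\gamma_v(s)=\exp_p(sv)$ and let $c(v)\in(0,\infty]$ be its cut distance. In polar coordinates $dV\leq s^{m-1}ds\,dv$ by Bishop's inequality. So (2.1) yields
$$
r^{1-m}\int_{B(p,r)}R\,dV\leq
2\int_{S_p}\int_0^{c(v)}\min\left\{\frac sr,1\right\}\Ric(\gamma_v',\gamma_v')\,ds\,dv .
$$
By (2.3), the function $\Ric(\gamma_v',\gamma_v')$ is integrable on $\{(v,s):0<s<c(v)\}$. Therefore the right side tends to $0$ as $r\to\infty$, by dominated convergence. \hfill $\Box$

\section*{3. Volume Comparison Argument}
\setcounter{section}{3} \setcounter{equation}{0}

\qquad We now follow a large ball along one orbit of the soliton flow.\vskip 3mm

{\bf \underline{The proof of the theorem.}}

Suppose that the soliton satisfies (1.3). By Bishop--Gromov comparison,
\begin{equation}
C_0r^m\leq\Vol B(x,r)\leq\omega_mr^m\qquad\mbox{for all}\quad x\in M,\ r>0,
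\end{equation}
where $\omega_m$ is the volume of the Euclidean unit ball. The bisectional curvatures determine the curvature tensor linearly, so the curvature is bounded; let $0\leq\Ric\leq Kg$. The flow $\psi_t$ exists for all $t$. Indeed, (1.2) gives $\langle X,\gamma'\rangle'=\Ric(\gamma',\gamma')$ along geodesics, so the radial component of $X$ grows at most linearly. Each $g(t)=\psi_t^*g$ is isometric to $g$, and (B) provides $L>0$ with $|\nabla\Ric|\leq L$.

Since $g$ is nonflat with nonnegative bisectional curvature, there is a point $p$ with $\delta:=R(p)>0$. Put $p_t=\psi_t(p)$, so that $(M,g(t),p)$ is isometric to $(M,g,p_t)$. We have
\begin{equation}
R(p_t)\geq\delta\qquad\mbox{and}\qquad d(p,p_t)\leq t\,|X(p)|\qquad\mbox{for all}\quad t\geq0 .
\end{equation}
The first inequality follows from (C) on letting $t_0\to-\infty$. The second holds because the speed of the orbit is $|X(p_t)|_g=|X(p)|_{g(t)}$, and $g(t)$ is nonincreasing.

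For $y$ outside the cut locus of $x$, let
$$
h(x,y)=\int_\gamma\Ric(\gamma',\gamma')\,ds\ \geq0 ,
$$
where $\gamma$ is the minimal geodesic from $x$ to $y$. We claim that there are constants $\kappa,r_0>0$ such that
\begin{equation}
\int_{B(x,r)}h(x,y)\,dV(y)\geq\kappa r^m\qquad\mbox{whenever}\quad R(x)\geq\delta,\quad r\geq r_0 .
\end{equation}

To see this, let $e$ be a unit eigenvector for the largest eigenvalue of $\Ric$ at $x$. Then $\Ric(v,v)\geq(\delta/m)\langle v,e\rangle^2$. Choose $\varepsilon=\varepsilon(m,C_0)>0$ so that the band $\{v\in S_x:|\langle v,e\rangle|<\varepsilon\}$ has measure at most $mC_0/2$. By Bishop's inequality, the points of $B(x,r)$ reached by minimal geodesics with initial direction in the band have volume at most $C_0r^m/2$. Put $a=\delta\varepsilon^2/(2m)$ and $\ell=a/L$. For a direction $v$ outside the band,
$$
\Ric(\gamma_v',\gamma_v')(s)\geq 2a-Ls\geq a\qquad\mbox{for}\quad 0\leq s\leq\ell .
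$$
By (3.1), it follows that $h(x,\cdot)\geq a\ell$ on a subset of $B(x,r)$ of volume at least $C_0r^m/2-\omega_m\ell^m$. For large $r$, independent of $x$, this volume is at least $C_0r^m/4$. So (3.3) holds with $\kappa=a\ell C_0/4$.

Now fix $r\geq r_0$. Writing $d_t$ and $dV_t$ for the distance and volume element of $g(t)$, define
$$
u_t(y)=\left(r-d_t(p,y)\right)_+ ,\qquad W(t)=\int_Mu_t\,dV_t .
$$
By (3.1),
\begin{equation}
0\leq W(t)\leq\omega_mr^{m+1} .
\end{equation}
For $\tau>0$ we have $e^{-2K\tau}g(t)\leq g(t+\tau)\leq g(t)$. Hence $W$ is locally Lipschitz and $u_t$ is nondecreasing in $t$. If $\gamma$ is a minimal $g(t)$-geodesic from $p$ to $y$, then measuring the same curve in $g(t+\tau)$ gives
$$
d_{t+\tau}(p,y)\leq d_t(p,y)-\tau\int_\gamma\Ric_{g(t)}(\gamma',\gamma')\,ds+o(\tau) .
$$
Write
$$
W(t+\tau)-W(t)=\int_M(u_{t+\tau}-u_t)\,dV_{t+\tau}+\int_Mu_t\,(dV_{t+\tau}-dV_t)
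$$
and divide by $\tau$. Apply Fatou's lemma to the first integral, whose integrand is nonnegative. In the second, use $\partial_tdV_t=-R_{g(t)}dV_t$ and $0\leq u_t\leq r$. After transferring both integrals to $(M,g,p_t)$ by the isometry $\psi_t$, we obtain, for almost every $t$,
\begin{equation}
W'(t)\geq\int_{B(p_t,r)}h(p_t,y)\,dV(y)-r\int_{B(p_t,r)}R\,dV .
\end{equation}

Set $\Lambda=2\omega_m/\kappa$ and $A=1+\Lambda|X(p)|$; neither depends on $r$. For $0\leq t\leq\Lambda r$, (3.2) shows that $B(p_t,r)\subset B(p,Ar)$ and that (3.3) applies at $x=p_t$. Thus
$$
W'(t)\geq\kappa r^m-r\int_{B(p,Ar)}R\,dV\qquad\mbox{for almost every}\quad t\in[0,\Lambda r].
$$
Integrating over this interval and using (3.4), we find
$$
\omega_mr^{m+1}\geq\Lambda r\left(\kappa r^m-r\int_{B(p,Ar)}R\,dV\right),
$$
that is,
$$
r^{1-m}\int_{B(p,Ar)}R\,dV\geq\frac\kappa2\qquad\mbox{for all}\quad r\geq r_0 .
$$
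This contradicts the lemma, and the theorem is proved. \hfill $\Box$\vskip 3mm

{\bf \underline{Remark}} \ \ \ Fact (C) was used only for the first inequality in (3.2). When $X$ is a gradient it can be dispensed with, because then $\nabla R=-2\Ric(X)$ and so $\frac{d}{dt}R(p_t)=2\Ric(X,X)\geq0$.

\baselineskip=15pt
\end{document}
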